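\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathbb M}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Lb}{\overline{\mathfrak L}}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sP}{\mathsf P}
\newcommand{\sM}{\mathsf M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The degree one part of the l.c.s. filtration of $\mathfrak{grt}_1$]{The degree one part of the lower central series filtration of the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

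\begin{abstract}
Arbesfeld and Enriquez filtered the Grothendieck--Teichm\"uller Lie algebra by the lower central series of the derived algebra of a free Lie algebra, and found a lower bound for the degree one part of the associated graded. We compute this part in all sufficiently large weights, as an explicit space of polynomials in four variables. Its Hilbert series is therefore rational, and we determine it up to a polynomial. We also compute, in all weights, its quotient by the action of the degree zero part.
\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck--Teichm\"uller Lie algebra $\grt$ (\cite{Dr,Ih}) is a weight-graded subspace of the derived algebra $\Lb$ of the free complex Lie algebra on $x,y$, equipped with the Ihara bracket $\langle,\rangle$. Its abstract structure is now known. It contains a free Lie algebra with one generator in each odd weight $\geq3$ (\cite{Br}), and it is equal to this algebra (\cite{OA}; see also \cite{W2}). This does not describe its position inside $\Lb$. For the depth filtration, that is the subject of the Broadhurst--Kreimer conjecture (see \cite{G} for depths 2 and 3).

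Arbesfeld and Enriquez \cite{AE} studied the filtration $\Lb^0=\Lb$, $\Lb^{i+1}=[\Lb,\Lb^i]$, and the spaces
$$\gr^i_{lcs}(\grt)=(\grt\cap\Lb^i)/(\grt\cap\Lb^{i+1}).$$
The space $\Sigma=\gr^0_{lcs}(\grt)$ has dimension one in each odd weight $\geq3$ and vanishes in the other weights (\cite{En}). The space $\gr^1_{lcs}(\grt)$ is a module over $S(\Sigma)$. The main theorem of \cite{AE} exhibits a subquotient of its associated graded module, with Hilbert series
$$\frac{t^8}{(1-t^2)(1-t^3)(1-t^5)(1-t^6)}.$$

In this article we compute $\gr^1_{lcs}(\grt)$ itself. We write $X[n]$ for the weight $n$ part of a graded space $X$. Let $a,b,\delta,\epsilon$ be variables of degrees $2,3,2,3$. Let $N$ be the span of the monomials $a^ib^j\delta^k\epsilon^l$ with $k+l$ odd. The \emph{weight} of such a monomial is its degree plus $5$, and its \emph{order} is $j+\min(l,k+1)$. Let $N^m$ be the span of the monomials of order $\geq m$.

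Our main result (Theorem \ref{thm:main}) is that $\gr^1_{lcs}(\grt)$ embeds in $N$, and that for all sufficiently large $n$,
$$\gr^1_{lcs}(\grt)[n]=\Lambda^2(\Sigma)[n]\oplus\big(\text{an explicit hyperplane of }N^2[n]\big).$$
Its dimension is then $p_n-1$, where
\begin{equation}\label{series}
\sum_np_nt^n=\frac{t^7+t^8}{(1-t^2)(1-t^3)(1-t^4)(1-t^6)}-\frac{t^7+t^{10}}{(1-t^2)(1-t^4)}-\frac{t^{14}}{(1-t^2)(1-t^6)}.
\end{equation}
The number $p_n-1$ is an upper bound for every $n\geq15$. The table compares the two results.

\medskip
\begin{center}
\begin{tabular}{|l||l|l|}
\hline
&lower bound of \cite{AE}&exact value\\
\hline
series of $\gr^1_{lcs}/\Sigma\cdot\gr^1_{lcs}$&$t^8/((1-t^2)(1-t^6))$&$t^8/((1-t^2)(1-t^4))$\\
\hline
dimension in large weight $n$&$n^3/1080+O(n^2)$&$p_n-1\sim n^3/432$\\
\hline
\end{tabular}
\end{center}
\medskip

The formula is false in some small weights, for example $n=25$. We do not make explicit the weight from which it holds, so finitely many dimensions remain undetermined.

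The proof uses several known ideas. The four variables and the $S(\Sigma)$-module structure come from \cite{AE}, and the generators of $\grt$ are those of \cite{Dr}. Evaluating associators on small matrices to obtain hypergeometric values is a standard device (see \cite{F,BD}). The integrals that occur here are iterated beta integrals (see \cite{HS}), and their symmetry is of Thomae type (\cite{Ba}). Lemma \ref{lem:lead} is a relative of Zagier's formula \cite{Z}, which was derived from Dixon's theorem in \cite{Li} and extended to all associators in \cite{T}. The $2$-adic argument of Proposition \ref{prop:two} is in the spirit of \cite{Br}.

The paper is organized as follows. In Section \ref{sec:aff}, we express $\gr^1_{lcs}(\grt)$ through a hypergeometric series. In Section \ref{sec:comm}, we embed it in $N$ and compute leading terms. Section \ref{sec:upper} gives the upper bound. The lower bound rests on the study of triple brackets in Section \ref{sec:triple}, and of the fibres of the module over $S(\Sigma)$ in Section \ref{sec:fibres}. The results are assembled in Section \ref{sec:final}.

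\section{An affine representation of $\grt$}\label{sec:aff}

In this section, we let $\Lb$ act on an affine line and compute the action of generators of $\grt$.

\subsection{Background}
Recall that $\langle\psi,\psi'\rangle=[\psi,\psi']+D_\psi\psi'-D_{\psi'}\psi$, where $D_\psi(x)=0$ and $D_\psi(y)=[y,\psi]$. The map $\psi\mapsto D_\psi$ is a Lie morphism. We use the following results.

\begin{itemize}
\item (\cite{Dr}, \S5) Every $\psi\in\grt$ satisfies $\psi(y,x)=-\psi(x,y)$ and $[y,\psi(x,y)]+[z,\psi(x,z)]=0$, where $z=-x-y$.
\item (\cite{Dr}, \S\S5--6) Let $\Phi_\pm=\Phi_{KZ}(\pm x,\pm y)$. There is an element $g$ of the group $\mathrm{GRT}_1=\exp(\grt)$ such that $\Phi_-=g\cdot\Phi_+(x,g^{-1}yg)$.
\item (\cite{Br,OA,W1,W2}) Any elements $\sigma_j\in\grt[j]$, for $j$ odd $\geq3$, with nonzero classes in $\Sigma$ freely generate $\grt$.
\end{itemize}

As in \cite{AE}, $\Lb/\Lb^1$ is the free $\C[A,B]$-module on $[x,y]$, where $A,B$ act by $\mathrm{ad}\,x,\mathrm{ad}\,y$. Its exterior square $\Lb^1/\Lb^2$ is the space of polynomials $\varphi(A,B,A',B')$ that are antisymmetric under $(A,B)\leftrightarrow(A',B')$. (The polynomial used in \cite{AE} is $ABA'B'\varphi$.) Set $S=A+B+A'+B'$ and
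$$X=\begin{pmatrix}A&B&-A-B\\A'&B'&-A'-B'\\-A-A'&-B-B'&S\end{pmatrix},\qquad s_j=\frac1{6j}\sum_{\alpha,\beta}X_{\alpha\beta}^j .$$
Indices of $\sigma,s,k,c$ are always odd and $\geq3$.

\subsection{The representation}
Consider the matrices
\begin{gather*}
\mathbf x=\mathrm{diag}(0,-A',-A-A'),\qquad \mathbf y=\mathbf y_0+y_{12}E_{12}+y_{23}E_{23}+y_{13}E_{13},\\
\mathbf y_0=\mathrm{diag}(0,-B',-B-B'),
\end{gather*}
and the coordinates
$$\omega=\frac{y_{13}}{y_{12}y_{23}},\qquad\lambda=\frac{B'\omega+1}{A'(B+B')}.$$
For $\psi\in\Lb[n]$, the vector field $\dot{\mathbf y}=[\mathbf y,\psi(\mathbf x,\mathbf y)]$ commutes with conjugation by diagonal matrices. It therefore induces a vector field $(s_\psi\lambda+k_\psi)\partial_\lambda$, where $s_\psi,k_\psi$ are rational functions of $X$ of degrees $n,n-2$. This defines a Lie morphism, so
\begin{equation}\label{br}
s_{\langle\psi,\psi'\rangle}=0,\qquad k_{\langle\psi,\psi'\rangle}=s_{\psi'}k_\psi-s_\psi k_{\psi'}.
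\end{equation}
The function $s_\psi$ depends only on the class of $\psi$ modulo $\Lb^1$. If $\psi\in\Lb^1$ has class $\varphi$, then $\psi(\mathbf x,\mathbf y)=-AA'\varphi\,y_{12}y_{23}E_{13}$, so
\begin{equation}\label{kphi}
s_\psi=0,\qquad k_\psi=-AB'\varphi.
\end{equation}

\subsection{Action of the generators}
With $(\cdot)_n$ the Pochhammer symbol, set
$$F(X)=\sum_{n\geq1}F_n,\qquad F_n=\frac{(A+B+1)_{n-1}(A+A'+1)_{n-1}}{(A+1)_n(S+1)_n}.$$
The function $F$ is invariant under the transposition $B\leftrightarrow A'$. It is a ${}_3F_2(1)$ series, and classically $F/(\Gamma(A+1)\Gamma(B'+1)\Gamma(S+1))$ is entire. This can be seen by expanding $F_n$ in the powers $n^{-B'-2-i}$.

\begin{proposition}\label{prop:gen}
There are free generators $\sigma_j$ of $\grt$ acting by $(s_j\lambda+k_j)\partial_\lambda$, where the polynomials $k_j$ are given by
\begin{equation}\label{gen}
12\sum_j\zeta(j)k_j=\frac{s}{e^s-1}\big(e^sF(X)-F(-X)\big).
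\end{equation}
Here $s=12\sum_j\zeta(j)s_j$, so that $e^s=\prod_{\alpha,\beta}\Gamma(1-X_{\alpha\beta})/\Gamma(1+X_{\alpha\beta})$.
\end{proposition}

\begin{proof}
Take $A,B,A',B'$ small and positive. The solution of $Y'=(-\mathbf x/t+\mathbf y/(1-t))Y$ asymptotic to $t^{-\mathbf x}$ at $0$ is $t^{-\mathbf x}(1-t)^{-\mathbf y_0}\mathbf n(t)$, with $\mathbf n$ unipotent. One has
$$\Phi_-^{-1}\mathbf y\Phi_-=\lim_{t\to1}Y^{-1}\mathbf yY=\mathbf n(1)^{-1}\mathbf y_0\mathbf n(1).$$
Let $\mathrm B$ be the beta function. The entries of $\mathbf n(1)$ are $y_{12}\mathrm B(A'+1,B')$, $y_{23}\mathrm B(A+1,B)$ and $\mathrm B(A+A'+1,B+B')(y_{13}+y_{12}y_{23}J)$, where
$$J=\frac{\int_{0<t'<t<1}t^{A'}(1-t)^{B'-1}t'^A(1-t')^{B-1}dt\,dt'}{\mathrm B(A+A'+1,B+B')}=\sum_{n\geq1}(A+A'+n)F_n.$$
The last equality follows from the series of the incomplete beta function. So $\mathbf y\mapsto\Phi_-^{-1}\mathbf y\Phi_-$ acts by $\omega\mapsto H\cdot(\omega+J)-1/B'$, where
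$$H=\frac{\Gamma(1+A+B)\Gamma(1+A'+B')\Gamma(1+A+A')\Gamma(1+B+B')}{\Gamma(1+A)\Gamma(1+B)\Gamma(1+A')\Gamma(1+B')\Gamma(1+S)}.$$
The sequence $h_n=(A+n)(S+n)F_n$ starts at $1$, tends to $0$, and satisfies
$$h_n-h_{n+1}=\big(B'(A+A'+n)-A'(B+B')\big)F_n.$$
Hence $B'J=1+A'(B+B')F$, and $\Phi_-$ acts by $\lambda\mapsto H(X)(\lambda+F(X))$.

Changing the signs of $\mathbf x,\mathbf y$ preserves $\lambda$, so $\Phi_+$ acts by $\lambda\mapsto H(-X)(\lambda+F(-X))$. The action of $\Phi_-$ is that of $g$ followed by that of $\Phi_+$. As $H(X)/H(-X)=e^s$, the element $g$ acts by
$$\lambda\mapsto e^s\lambda+e^sF(X)-F(-X).$$
This is the time one flow of $(s\lambda+k)\partial_\lambda$, where $k$ is the right side of (\ref{gen}), an odd function of $X$. Let $\sigma_j$ be the weight $j$ part of $\log g$, divided by $12\zeta(j)$. Its class in $\Sigma$ is nonzero since $s_j\neq0$.
\end{proof}

\section{Expression in terms of commutative algebra}\label{sec:comm}

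In this section, we identify $\gr^1_{lcs}(\grt)$ with a subspace $\M$ of $N$ and compute the leading terms of its generators.

\subsection{The ring $\A$ and the module $N$}
Write $X_{\alpha\beta}=u_{\alpha-\beta}+v_{\alpha+\beta}$, with indices modulo $3$ and $\sum u_i=\sum v_i=0$. Define $a,b,\delta,\epsilon$ by
$$\prod_i(t+u_i)=t^3+(a+\delta)t+b+\epsilon,\qquad\prod_i(t+v_i)=t^3+(a-\delta)t+b-\epsilon.$$
Then $N$ is a module over $\A=\C[a,b,\delta^2,\delta\epsilon,\epsilon^2]$. Let $R\subset\A$ be the subring generated by the $s_j$. Set
$$c_{ij}=\frac{4(s_ik_j-s_jk_i)}{AB'S},\qquad\text{so that}\qquad s_lc_{ij}+s_ic_{jl}+s_jc_{li}=0.$$
We call the second formula the Jacobi relation.

\begin{proposition}\label{prop:embed}
The map $\varphi\mapsto4\varphi/S$ identifies $\gr^1_{lcs}(\grt)$ with the $R$-submodule $\M$ of $N$ generated by the $c_{ij}$. It takes $\langle\sigma_i,\sigma_j\rangle$ to $c_{ij}$, and the action of $\sigma_l$ to multiplication by $-s_l$.
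\end{proposition}

\begin{proof}
Since the $\sigma_j$ generate $\grt$, the space $\grt\cap\Lb^1$ is the derived algebra of $\grt$. By (\ref{br}) and (\ref{kphi}), it only remains to show that $f=4\varphi/S$ lies in $N$.

Let $*$ exchange the last two columns of $X$. The relation $[y,\psi(x,y)]+[z,\psi(x,z)]=0$ gives $(B+B')\varphi=S\varphi^*$. So $f$ is a polynomial, and $f^*=-f$. The relation $\psi(y,x)=-\psi(x,y)$ shows that $f$ also changes sign under exchange of the first two columns. By (\ref{gen}), $f$ is invariant under transposition.

Cyclic shifts of rows and columns generate the independent cyclic shifts of the $u_i$ and of the $v_i$. Transposition exchanges $u_1$ and $u_2$, and exchanging the first two columns exchanges $u$ and $v$. So $f$ is symmetric in the $u_i$, symmetric in the $v_i$, and odd under $u\leftrightarrow v$. This means that $f\in N$.
\end{proof}

Computing the resultant of the two cubics gives
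$$\prod_{\alpha,\beta}(t+X_{\alpha\beta})=tE(t^2)+6b\,O(t^2),$$
where
\begin{align*}
E(T)&=T^4+6aT^3+(9a^2+3\delta^2)T^2+d_6T+d_8,\\
bO(T)&=bT^3+(ab+3\delta\epsilon)T^2+4b\delta^2T+\tfrac43(b^3+ab\delta^2-\delta^3\epsilon),\\
d_6&=4a^3+4a\delta^2+27\epsilon^2-15b^2,\qquad d_8=4\delta^2(a^2-\delta^2)-12ab^2+36b\delta\epsilon.
\end{align*}
One has
\begin{equation}\label{tanh}
\frac{6b\,O(t^2)}{tE(t^2)}=\tanh\Big(6\sum_js_jt^{-j}\Big).
\end{equation}
This gives
\begin{align*}
s_3&=b,\qquad s_5=-5ab+3\delta\epsilon,\qquad s_7=b(21a^2+\delta^2)-18a\delta\epsilon,\\
s_9&=b(-85a^3+\tfrac{19}3a\delta^2-27\epsilon^2+\tfrac{85}3b^2)+\delta\epsilon(81a^2-\tfrac{31}3\delta^2),\\
s_{11}&\equiv b(341a^4-94a^2\delta^2+\delta^4)+\delta\epsilon(-336a^3+104a\delta^2)\mod(b,\epsilon)^3.
\end{align*}
The ideal of $\A$ generated by the $s_j$ is $\I=(b,\delta\epsilon)=(b,s_5)$. Inspection of monomials shows that
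$$N^1=\A\epsilon+\A b\delta,\qquad N^{m+1}=\I N^m\quad(m\geq1).$$
The space $\gr^mN=N^m/N^{m+1}$ only has weights congruent to $m+1$ modulo $2$.

\subsection{Leading terms}\label{sub:lead}
The zero set of $\I$ is the union of $Z_1=\{b=\delta=0\}$ and $Z_2=\{b=\epsilon=0\}$. A class in $\gr^mN$ is determined by its term of order $m-1$ along $Z_1$ together with its term of order $m$ along $Z_2$. We parametrize both surfaces by two variables $(u,v)$:
\begin{itemize}
\item on $Z_1$, the first column of $X$ is $(u+v,-u,-v)$ and the second is zero;
\item on $Z_2$, $(u_0,u_1,u_2)=(u,-u,0)$ and $(v_0,v_1,v_2)=(0,-v,v)$, so that $2a=-u^2-v^2$ and $2\delta=v^2-u^2$.
\end{itemize}
For a number $x$, let $[x]$ be the sequence $(x^{j-1})_{j\text{ odd}\geq3}$. Set
\begin{gather*}
\sU=[u],\quad\sV=[v],\quad\sP=[u+v],\quad\sM=[u-v],\quad\sP'=[\tfrac{u+v}2],\quad\sM'=[\tfrac{u-v}2],\\
\theta=\sU-\sV,\qquad\vartheta=\sP-\sV,\qquad\theta'=\sP+\sM-\sV,\qquad\nu=\sP-\sM-\sP'+\sM'.
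\end{gather*}
Differentiating the power sums shows that the first order term of the sequence $(s_j)$ is $\eta_1\theta+\eta_2\vartheta$ along $Z_1$, and $\eta_1\theta+\eta_2\theta'$ along $Z_2$. In each case $\eta_1,\eta_2$ are suitable normal coordinates at the generic point. On $Z_2$, the direction $\eta_2=0$ is given by $\delta\epsilon=ab$.

\begin{lemma}\label{lem:lead}
Let $g_j=\nu_j/(3uv)$, viewed as an element of $\C[a,\delta^2]$.
\begin{enumerate}
\item $\delta c_{ij}\equiv s_ig_j-s_jg_i$ modulo $(b,\epsilon)^3$. In particular $c_{ij}\in N^1$.
\item On $Z_1$, $c_{ij}$ is the product of $\theta_i\vartheta_j-\theta_j\vartheta_i$ and a nonzero rational function independent of $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Z_2$ we have $(A,B,A',B')=(u+v,0,-u,u-v)$, so
$$vF=\sum_{n\geq1}\frac{(v)_n}{(1+u)_n(u+v+n)}.$$
Let $\Psi=\Gamma'/\Gamma$. We differentiate at $c=0$ the evaluations of ${}_2F_1(v,c;1+u;1)$ by Gauss and of ${}_3F_2(u+v,v,c;1+u,1+u+v-c;1)$ by Dixon (\cite{Ba}, \S\S1.3, 3.1). This gives
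\begin{align*}
\sum_{n\geq1}\frac1n\frac{(v)_n}{(1+u)_n}&=\Psi(1+u)-\Psi(1+u-v),\\
\sum_{n\geq1}\Big(\frac1n-\frac1{u+v+n}\Big)\frac{(v)_n}{(1+u)_n}&=\Psi(1+u)-\Psi(1+u+v)\\
&\qquad+\Psi(1+\tfrac{u+v}2)-\Psi(1+\tfrac{u-v}2).
\end{align*}
The difference is $vF$. As $s=0$ on $Z_2$, formula (\ref{gen}) gives $k_j=-\nu_j/(6v)$ there, so $4k_j/(AB'S)=g_j/\delta$. This proves (1) modulo $(b,\epsilon)^2$. Both sides have odd degree, so there are no terms of order 2.

Since $g_3=1$ and $g_5=-5a$, we get $c_{35}=-3\epsilon$, which is nonzero on $Z_1$. The first order term of the Jacobi relation along $Z_1$ says that $\theta\wedge c=\vartheta\wedge c=0$ on $Z_1$. This proves (2), which is also contained in \cite{AE}.
\end{proof}

One has $g_7=21(a^2-\frac14\delta^2)$, $g_9=-85(a^3-\frac12a\delta^2)$ and $g_{11}=341(a^4-\frac34a^2\delta^2+\frac1{16}\delta^4)$. The lemma then gives
\begin{equation}\label{low}
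\begin{gathered}
c_{35}=-3\epsilon,\qquad c_{37}=18a\epsilon-\tfrac{25}4b\delta,\qquad c_{39}-3c_{57}=\tfrac{691}{12}\delta(\delta\epsilon-ab),\\
c_{3,11}+c_{59}\equiv486a^3\epsilon-\tfrac{169}6a\delta^2\epsilon-\tfrac{4111}{12}a^2b\delta+\tfrac{325}{16}b\delta^3\mod\C\,b^2\epsilon.
\end{gathered}
\end{equation}
In the last line, the coefficient of $\epsilon^3$ vanishes by (2), applied where $u/v$ is a primitive cube root of unity. The third element is that of Ihara and Takao (\cite{Ih}). The first two formulas show that the $c_{ij}$ generate $N^1$ over $\A$.

Let $\M^{(k)}$ be the span of the products of a $c_{ij}$ with $k-2$ elements $s_l$. Then $\M=\sum_{k\geq2}\M^{(k)}$ and $\M^{(k)}\subset N^{k-1}$.

\subsection{Coordinates where $b\neq0$}
Set $w=\delta\epsilon/(5b)$. Define $r,\mu,\rho\in R[1/b]$ by
$$s_5=-5rb,\qquad s_7=(21r^2-189\mu)b,\qquad\rho=4r^2+189\mu.$$
Then
$$a=3w+r,\qquad\delta^2=81w^2-36rw-189\mu.$$
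Set $\iota=\delta^2(2w-r)$, so that $\delta(c_{39}-3c_{57})=\frac{691}{12}b\iota$. Writing $O=T^3+o_1T^2+o_2T+o_3$, we have
\begin{equation}\label{chart}
\begin{gathered}
o_1=18w+r,\qquad o_2=4\delta^2,\qquad o_3=\tfrac43(b^2-\iota),\\
E/O=T+5r+\rho T^{-1}+\cdots,\qquad d_8=9(12w-r)o_3+\rho o_2.
\end{gathered}
\end{equation}

\section{An upper bound for $\M$}\label{sec:upper}

In this section, we compute $\M/\Sigma\cdot\M$ and construct a linear form vanishing on $\Sigma\cdot\M$.

\subsection{The quotient by the action of $\Sigma$}

\begin{proposition}\label{prop:two}
The $c_{ij}$ with $i<j$ are linearly independent modulo $N^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lead}(1), it suffices to show that for fixed $n$ the polynomials $\theta'_i\nu_j$ with $i+j=n$ are independent. Up to a nonzero scalar, $\nu_j$ is
$$\sum_{k\text{ odd}}\frac1k\binom{j-2}{k-1}u^{j-1-k}v^k,$$
which is $2$-integral and congruent to $uv(u+v)^{j-3}$ modulo 2. Also $\theta'_i\equiv v^{i-1}$ modulo 2. The polynomials $uv^i(u+v)^{j-3}$ are independent over $\mathbb F_2$.
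\end{proof}

\subsection{The linear forms $\ell_m$}\label{sub:ell}
Consider the ring
$$\mathcal H=\C[b,w]\big/\big(2(w+1)(9w+1)(9w+7)-b^2\big),$$
which is free over $\C[b]$ with basis $1,w,w^2$. Define a morphism $\A\to\mathcal H$ by
$$a\mapsto3w-2,\quad b\mapsto b,\quad\delta^2\mapsto(9w+1)(9w+7),\quad\delta\epsilon\mapsto5bw,\quad\epsilon^2\mapsto50w^2(w+1).$$
It corresponds to $r=-2$, $\mu=-1/27$ and $\iota=b^2$. For $f\in N$, let $\ell(f)\in\C[b]$ be the image of $\delta f\in\A$ under the $\C[b]$-linear form on $\mathcal H$ given by
$$1\mapsto1,\qquad w\mapsto0,\qquad w^2\mapsto-5/27.$$
Let $\ell_m(f)$ be the coefficient of $b^m$ in $\ell(f)$. Since $b^m$ divides $\ell(N^m)$, the form $\ell_m$ is defined on $\gr^mN$. The ring $\mathcal H/(b)$ has the three points $w=-1,-\frac79,-\frac19$, and $\delta^2$ vanishes at the last two. Hence
\begin{equation}\label{nonzero}
\ell_m(a^ib^m\delta)=-8(-5)^i\neq0.
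\end{equation}

\begin{lemma}\label{lem:ell}
Let $\theta^\circ=([3]-[1])/8$.
\begin{enumerate}
\item The image of $s_j$ in $\mathcal H$ lies in $\theta^\circ_jb+b^3\C[b]$. In particular $\ell$ is $R$-linear.
\item There is a sequence $\kappa$ such that $\ell(c_{ij})\equiv(\theta^\circ_i\kappa_j-\theta^\circ_j\kappa_i)b^3$ modulo $b^5$. Moreover $\ell(c_{39}-3c_{57})=\frac{691}{12}b^3$.
\item $\ell_m$ vanishes on $\M^{(m+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitution gives $TE=(T-1)(T-9)O$ over $\mathcal H$. With (\ref{tanh}), this proves (1).

Let $\phi_j$ be the class of $\delta c_{3j}/b$ in $\mathcal H/(b)$. The three points of $\mathcal H/(b)$ map to $(3,1)\in Z_2$, $(3,1)\in Z_1$ and $(2,1)\in Z_1$, as one sees by factoring $E$. By Lemma \ref{lem:lead} and (1), the values of $\phi_j$ at these points are constant multiples of $\theta^\circ_3\gamma_j-\theta^\circ_j\gamma_3$, where $\gamma$ is respectively
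$$[4]-2[2]+[1],\qquad[4]-[1],\qquad[2]-[1].$$
These three sequences are dependent, so the $\phi_j$ span a space of dimension at most 2. By (\ref{low}), $\phi_5$ and $\phi_7$ are independent and are killed by the form defining $\ell$. So $\ell_1(c_{3j})=0$ for all $j$.

Since $\ell(c_{3j})$ is odd in $b$, it is congruent to $\kappa_jb^3$ modulo $b^5$ for some $\kappa_j$. Statement (2) now follows from $bc_{ij}=s_ic_{3j}-s_jc_{3i}$ and $\iota=b^2$. Statement (3) follows from (1) and (2).
\end{proof}

Define
$$N^\flat[n]=\begin{cases}N^2[n]\cap\ker\ell_2&\text{for $n$ odd},\\N^2[n]\cap\ker\ell_3&\text{for $n$ even}.\end{cases}$$
For $n$ even one has $N^2[n]=N^3[n]$. By (\ref{nonzero}), $N^\flat[n]$ is a hyperplane of $N^2[n]$ when $n\geq15$. Proposition \ref{prop:two} and Lemma \ref{lem:ell}(3) give
\begin{equation}\label{upper}
\M\subset\M^{(2)}\oplus N^\flat,\qquad\M^{(2)}\simeq\Lambda^2(\Sigma).
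\end{equation}

\section{Leading terms of the triple brackets}\label{sec:triple}

The aim of this section is the following result.

\begin{proposition}\label{prop:triple}
Let $n$ be odd and sufficiently large. Let $\xi$ be a linear form on $\gr^2N[n]$ and let $\alpha\in\C$. If $\xi+\alpha\ell_4$ vanishes on $\M^{(3)}[n]$, then $\alpha=0$ and $\xi\in\C\ell_2$.
\end{proposition}

We first show that $\xi$ is a distribution supported at finitely many real points. We then keep only the terms of the relation that are not exponentially small in $n$, and solve the resulting triangular system.

\subsection{Polynomials in three variables}
In this section $x,y,z$ are commuting variables. Let $\mathcal G_n$ be the space of polynomials $G(x,y;z)\in x^2y^2z^2\C[x^2,y^2,z^2]$ of degree $n-3$ that are symmetric in $x,y$ and have vanishing cyclic sum. To $s_kc_{ij}$ we attach
$$\tfrac12(x^{k-1}y^{i-1}+x^{i-1}y^{k-1})z^{j-1}-(i\leftrightarrow j).$$
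By exactness of the Koszul complex, these polynomials span $\mathcal G_n$, and the relations among them are generated by antisymmetry and the Jacobi relation. We obtain a surjection $\mathcal G_n\to\M^{(3)}[n]$.

We extend $G$ trilinearly to sequences, so that $G([x],[y];[z])=G(x,y;z)$. One has $G(\gamma,\gamma;\gamma)=0$ for every sequence $\gamma$. By Lemma \ref{lem:ell},
$$\ell_4(G)=G(\theta^\circ,\theta^\circ;\kappa).$$
By Lemma \ref{lem:lead}, the coefficients of the leading terms of $G$ along $Z_2$ and $Z_1$ are, up to fixed nonzero rational factors,
\begin{gather*}
f_1=G(\theta',\theta';\nu),\qquad f_2=G(\theta,\theta';\nu),\qquad f_3=G(\theta,\theta;\nu),\\
f_4=G(\vartheta,\vartheta;\theta),\qquad f_5=G(\theta,\theta;\vartheta).
\end{gather*}
With the same normalization, every $f\in\gr^2N[n]$ has five coefficients $f_1,\dots,f_5$, and they determine $f$.

The $\A$-module $N^2$ is generated by $\M^{(3)}$. An element of $\A$ multiplies $f_1,f_2,f_3$ by its restriction to $Z_2$, and $f_4,f_5$ by its restriction to $Z_1$. So for every $f$ the $f_i$ are polynomials in $u,v$ of degree $n-3$, and they inherit the following symmetries:
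\begin{equation}\label{sym}
\begin{gathered}
f_1,f_2,f_3\text{ are odd in $u$ and in $v$},\qquad f_3,f_5\text{ are symmetric},\\
f_1(v,u)=f_1-2f_2+f_3,\qquad f_4(u,v)=f_5(v,-u-v),\\
f_5(u,v)+f_5(v,-u-v)+f_5(-u-v,u)=0.
\end{gathered}
\end{equation}

\subsection{Reduction to distributions}

\begin{lemma}\label{lem:supp}
There is a product $\pi$ of real linear forms in $u,v$, independent of $n$, such that $\xi$ only depends on the $f_i$ modulo $\pi$. If solutions with $\alpha\neq0$ exist for infinitely many $n$, then $\kappa$ is a finite combination of the sequences $[z]$ and their derivatives, at real points $z\geq0$.
\end{lemma}

\begin{proof}
The formulas for the $f_i$ and for $\ell_4$ only involve the restrictions of $G$ to the planes
\begin{gather*}
\text{(I) }z=x+y,\qquad\text{(II) }2z=x+y,\qquad\text{(III) }y=2x-2z,\\
x=y,\qquad x=2y,\qquad x=3y,
\end{gather*}
and to their images under signed permutations. Add the coordinate planes to this list.

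Suppose that polynomials of degree $n-3$ are given on these planes, that they are zero on the coordinate planes and compatible with the symmetries of $\mathcal G_n$, and that they are divisible by a suitable fixed product of real linear forms. Then they come from an element of $\mathcal G_n$. Indeed, one extends each of them to a multiple of the equations of the other planes, adds these extensions, and projects onto the required symmetry type.

Let $f\in\gr^2N[n]$ have coefficients divisible by a sufficiently large product $\pi$. Prescribe $G=0$ on all planes not of type I, II or III. The coefficients of $G$ are then
\begin{align*}
f_5&=-2G(u,v;u+v),\\
f_3&=2G(u,v;\tfrac{u+v}2)-2G(u,-v;\tfrac{u-v}2)+(\text{terms of type I}),\\
f_1&=2G(v,u-v;\tfrac{u+v}2)-2G(v,u+v;\tfrac{u-v}2)+(\text{terms of types I, II}).
\end{align*}
The only constraints on $G(u,v;u+v)$ are those that (\ref{sym}) imposes on $f_5$. The function $G(u,v;\frac{u+v}2)$ need only be symmetric, and $G(v,u-v;\frac{u+v}2)$ is unconstrained. By (\ref{sym}), we can therefore match $f_5$, $f_3$ and $f_1$ in this order, and then $f_2$ and $f_4$ match as well. For this $G$ we have $\ell_4(G)=0$, so $\xi(f)=0$.

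Now prescribe $G=0$ on all planes except those of type $x=3y$. Then all $f_i$ vanish. If $\alpha\neq0$, it follows that $\kappa$ kills the even multiples of a fixed even polynomial in $z$ with real roots, up to degree $n-O(1)$. This gives the second statement.
\end{proof}

If solutions with $\alpha\neq0$ exist for only finitely many $n$, we take $\alpha=0$ and ignore $\kappa$ below. Otherwise, suppose that the component of $\kappa$ at $z=4$ is $c[4]$, with no derivatives. We then subtract $c([4]-[1])$ from $\kappa$ and add the corresponding multiple of $f_5(3,1)$ to $\xi$. In all cases, let $z_0$ be the largest of $3$ and the points of the support of $\kappa$, and set $\alpha'=z_0^{n-3}\alpha$.

By (\ref{sym}), we may assume that $\xi$ is supported in $0\leq v\leq u$. Put
$$\beta=f_3-f_5=G(\theta,\theta;\sV-\sM-\sP'+\sM').$$
Using homogeneity, we represent $\xi$ by an element of a finite-dimensional space $\mathcal D$, independent of $n$, whose elements are sums of the following terms.

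\medskip
(a) \emph{Interior points.} Distributions $\xi_i$ applied to $f_i(1-v,v)$, for $i=1,2,4,5$ and $0<v<\frac12$, and a distribution $\xi_3$ applied to $\beta(1,x)$, for $0<x<1$.

\medskip
(b) \emph{The point $v=0$.} Let $\theta''=\theta'-2\theta=\sP+\sM-2\sU+\sV$. At $u=1$, the functions
$$G(\theta,\theta;\nu),\qquad G(\theta,\theta'';\nu),\qquad G(\theta'',\theta'';\nu)$$
are odd in $v$, of orders at least $1,3,5$. At $(u,v)=(1-\tau,2\tau)$, the function $f_5$ vanishes for $\tau=0$, and $f_4$ is obtained from it by $\tau\mapsto-\tau$. We use the Taylor coefficients of these three functions and of $f_5$ in the degrees thus allowed.

\medskip
(c) \emph{The point $u=v$.} Let $\mathsf C=\frac12(\sU+\sV)$ and $\bar\theta=\sP-\mathsf C$. At $(u,v)=(\frac12+\tau,\frac12-\tau)$, consider
\begin{gather*}
e_1=G(\bar\theta+\sM,\bar\theta+\sM;\nu),\qquad e_2=G(\theta,\bar\theta+\sM;\nu)-e_4,\\
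e_4=G(\theta,\bar\theta;\bar\theta),\qquad e_5=G(\theta,\theta;\bar\theta).
\end{gather*}
At $(u,v)=(1+\tau,1-\tau)$, consider $\beta$. These five functions form a basis of the combinations of the $f_i$. As $\sM$ and $\nu-\bar\theta$ are $O(\tau^2)$, the functions $e_1,e_2,e_4,e_5,\beta$ have orders at least $2,3,1,2,4$, and the parities of these numbers. We use their Taylor coefficients in the degrees thus allowed.

\medskip
The orders and parities in (b) and (c) hold for every $f\in\gr^2N$. Indeed, the restrictions of an element of $\A$ are even in the local parameters, and the two points $(u,u)$ of $Z_1$ and $Z_2$ have the same image in $\mathrm{Spec}\,\A$.

Let $\mathcal D'\subset\mathcal D$ be the subspace of terms that only involve $f_3,f_4,f_5$. We may assume that it contains
$$\xi_*=\beta(1,\tfrac13)+2f_4(\tfrac23,\tfrac13),$$
which vanishes identically on $\mathcal G_n$.

\subsection{The dominant part}
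The form $\xi+\alpha\ell_4$ is now a combination of derivatives of $G$ at finitely many triples in $[0,1]^3$, with coefficients linear in $(\xi,\alpha')$. Write a nonzero triple as $mp$, where $p$ has largest entry $1$. By homogeneity, a derivative of $G$ at $mp$ is $m^{n-3}$ times a combination of derivatives at $p$ along the sphere through $p$, with coefficients polynomial in $n$. For large $n$, the jets of $G$ at the points $p$ can be prescribed freely, subject to the symmetries and divisibility that define $\mathcal G_n$.

Let $\mathsf T_n(\xi,\alpha')$ be the linear form on these jets obtained by keeping only the terms with $m=1$. The matrix of $\mathsf T_n$ is polynomial in $n$. The hypothesis of Proposition \ref{prop:triple} implies
\begin{equation}\label{small}
\|\mathsf T_n(\xi,\alpha')\|\leq Cq^n\|(\xi,\alpha')\|
\end{equation}
for constants $C$ and $q<1$.

\begin{lemma}\label{lem:dom}
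Assume that $\mathsf T_n(\xi,\alpha')=0$.
\begin{enumerate}
\item One has $\xi\in\mathcal D'$. If $z_0>3$, then $\alpha'=0$.
\item If $\alpha'=0$, then $\xi\in\C\xi_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<x,y<1$, the jets of $h(x,y)=G(1,x;y)$ are arbitrary, and $G(x,y;1)=-h(x,y)-h(y,x)$. We extend $h$ bilinearly to formal sums of points. In the terms (a), the parts with exactly one argument equal to $1$ are
\begin{align*}
f_1&:\ 2h(\sM-\sV,\gamma),&f_2&:\ h(\theta,\gamma)-h(\sM-\sV,\theta),\\
f_4&:\ -2h(\sV,\theta),&f_5&:\ -2h(\theta,\theta),
\end{align*}
where $\gamma=\sV+\sM'-2\sM-\sP'$, and
$$\beta:\ -2h\big([x],\,[x]-[1-x]-[\tfrac{1+x}2]+[\tfrac{1-x}2]\big).$$
If $z_0>3$, then $\kappa$ contributes $\alpha'$ times a nonzero distribution at $x=1/z_0$, applied to $h([3x]-[x],[3x]-[x])$. This distribution has positive order if $z_0=4$. If $z_0=3$, then $\kappa$ only involves $h$ with first argument $\frac13$. The terms (b) and (c) only involve triples with entries in $\{0,\frac12,1\}$.

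\smallskip
\emph{Step 1: $\xi_1$ and $\xi_2$.} Fix a first argument $x\neq\frac13,\frac12$, and test on functions $h$ that are locally constant in $y$. We obtain a relation among distributions at $x$, whose coefficients are formal sums of values of $y$. Only two of these sums have nonzero total coefficient:
\begin{align*}
\gamma_1&=[\tfrac{1-x}2]+[\tfrac x2]-2[x]-[\tfrac12],\\
\gamma_2&=[\min(x,1-x)]+[|x-\tfrac12|]-2[|2x-1|]-[\tfrac12].
\end{align*}
The sum $\gamma_1$ carries $2\xi_1$ at $v=(1-x)/2$. The sum $\gamma_2$ carries $\xi_2$ at $v=1-x$ if $x>\frac12$, and $-2\xi_1-\xi_2$ at $v=x$ if $x<\frac12$. Both have total coefficient $-1$. The other sums are supported in $\{x,1-x,\frac{1\pm x}2,3x,\frac x3\}$.

If $x\neq\frac23$, the coefficient of $[x/2]$ is $1$ in $\gamma_1$, is $0$ or $-2$ in $\gamma_2$, and is $0$ in the other sums. So the distributions carried by $\gamma_1$ and $\gamma_2$ vanish. Hence $\xi_1$ and $\xi_2$ are supported at $v=\frac13$. At $x=\frac23$, the sum $\gamma_1$ now carries zero, and the total coefficient gives $\xi_2=0$.

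\smallskip
\emph{Step 2: $\xi_3,\xi_4,\xi_5$.} For every $x\neq\frac13$, including $x=\frac12$, one of the values $y=\frac{1\pm x}2$ now occurs only in $\beta$. So $\xi_3$ is supported at $\frac13$.

Suppose that $z_0>3$, and take $x=1/z_0$. If $x\neq\frac14$, the value $y=3x$ occurs only in the term of $\kappa$, so $\alpha'=0$. If $x=\frac14$, test on multiples of $x+y-1$ near $(\frac14,\frac34)$. This removes $\xi_4,\xi_5$ and gives $\alpha'=0$, since the distribution has positive order.

For any $z_0$, the values $x>\frac12$ now give $\xi_5=0$. The values $x<\frac12$ then show that $\xi_4$ is supported at $\frac13$.

\smallskip
\emph{Step 3: $\xi_1$ at $v=\frac13$.} Near $(\frac13,\frac16)$, the distribution $\xi_1$ is applied to
$$2h(1-2v,\tfrac12-v)-2h(v,\tfrac12-v).$$
The only other contribution comes from $\kappa$ and involves $h(\frac13,\cdot)$. Testing on multiples of $x-\frac13$ shows that $\xi_1$ has order zero. It then contributes nothing at this point, so $\alpha'\kappa$ has no component at the rescaled point $\frac16$. Consequently $G(1,1;\frac16)$ occurs only in the term of $\xi_1$, and $\xi_1=0$.

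\smallskip
\emph{Step 4: the point $u=v$.} Near $(\frac12,\frac12)$, only $e_1,e_2,e_4,e_5$ contribute, respectively through
$$-2h(\mathsf C,\mathsf C-\sP'),\qquad h(\theta,\mathsf C-\sP'),\qquad h(\mathsf C,\theta),\qquad-2h(\theta,\theta).$$
Test on $h=(x-\frac12)^i(y-\frac12)^j$ with $j\geq1$. The four parities of $(i,j)$ separate the four functions, and each allowed power of $\tau$ is obtained. So their coefficients in $\xi$ vanish.

\smallskip
\emph{Step 5: the point $v=0$.} Near $(1,1;\frac12)$, test on
$$G=(x-y)^{2i}(x+y-4z)^l\big(\tfrac{x+y}2\big)^{n-3-k},\qquad k=2i+l,\quad i\geq1,\quad l\text{ odd}.$$
The terms of $\kappa$ and of $G(\theta,\theta;\nu)$ vanish. The functions $G(\theta,\theta'';\nu)$ and $G(\theta'',\theta'';\nu)$ start with
$$2(3^l+1)v^k\qquad\text{and}\qquad\big(2^{k+2}-8(3^l+1)\big)v^k.$$
For $k\geq5$, the choices $i=1,2$ give independent pairs of coefficients. For $k=3$, only the first function has an allowed Taylor coefficient. By descending induction on $k$, neither function occurs in $\xi$. This proves (1).

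\smallskip
\emph{Step 6: the case $\alpha'=0$.} The test of Step 5 with $i=0$ now removes $G(\theta,\theta;\nu)$ at $v=0$, since this function starts with $2^{k+1}v^k$.

Near $(1,1;1)$, the remaining contributions are $G(1-\tau,1-\tau;1+\tau)$, from $f_5$ in (b), and $G(\theta,\theta;\sV-\sP')$, from $\beta$ in (c). Let $Q=(x-y)^2+(y-z)^2+(z-x)^2$. We test on the products of a power of $x+y+z$ with
$$(x-y)^2(y-z)(z-x)Q^i,\quad(x+y-2z)Q^i,\quad\big((x-z)^2+(y-z)^2-2(x-y)^2\big)Q^i.$$
The first family gives $0$ for $f_5$ and order exactly $4+2i$ for $\beta$, so it removes $\beta$. The other two give orders exactly $1+2i$ and $2+2i$ for $f_5$, so they remove $f_5$.

Only $\xi_3$ and $\xi_4$ at $\frac13$ remain. Near $(\frac13,\frac13)$, testing on multiples of $y-x$ shows that $\xi_3$ has order zero. Testing on functions of $x$ gives $\xi_4=2\xi_3$. This proves (2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:triple}}
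Subtracting a multiple of $\xi_*$, we may assume that $\xi$ lies in a fixed complement of $\C\xi_*$ in $\mathcal D$. Suppose that for infinitely many $n$ there is a solution with $\|(\xi,\alpha')\|=1$.

Since $\mathsf T_n$ is polynomial in $n$, a linear form that vanishes on $\ker\mathsf T_n$ for all large $n$ is a combination of the rows of $\mathsf T_n$ with coefficients rational in $n$. By (\ref{small}) and Lemma \ref{lem:dom}(1), the distance from $\xi$ to $\mathcal D'$ is therefore exponentially small. So is $\alpha'$, if $z_0>3$.

If $z_0=3$, evaluate the relation on $s_{n-12}(c_{39}-3c_{57})$. By (\ref{low}) and Subsection \ref{sub:lead}, this element has $f_3=f_4=f_5=0$. The derivatives of the corresponding $G$ on $[0,1]^3$, up to a fixed order, grow polynomially in $n$. The value of $\ell_4$ on it is $\frac{691}{96}(3^{n-13}-1)$. So $\alpha'$ is exponentially small in this case too.

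Lemma \ref{lem:dom}(2) now shows that $\xi$ is exponentially small, a contradiction. Hence, for large $n$, every solution has $\alpha=0$ and $\xi\in\C\xi_*$. As $\ell_2$ is a nonzero solution, the proposition follows.\qed

\begin{corollary}\label{cor:lead}
In all sufficiently large weights, the image of $\M^{(m+1)}$ in $\gr^mN$ is $\ker\ell_m$ for $m=2,3,4$, and $\M\cap N^4\to\gr^4N$ is surjective.
\end{corollary}

\begin{proof}
The case $m=2$ is the proposition with $\alpha=0$. Assume the statement for $m$, and let $\xi$ be a form on $\gr^{m+1}N[n]$ killing $\M^{(m+2)}$. Then $\xi(bf)$ and $\xi(s_5f)$ are multiples of $\ell_m(f)$. Subtracting a multiple of $\ell_{m+1}$, we may assume that $\xi(bf)=0$ for all $f$. For $f=a^ib^m\delta$ we have $s_5f\in bN^m$ and $\ell_m(f)\neq0$. So $\xi(s_5f)=0$ for all $f$. As $N^{m+1}=bN^m+s_5N^m$, we get $\xi=0$.

The proposition also says that $\ell_4$ is nonzero on the kernel of $\M^{(3)}[n]\to\gr^2N$. By parity this kernel lies in $N^4$. Together with the case $m=4$, this gives the last statement.
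\end{proof}

\section{Fibres of the $R$-module $N/\M$}\label{sec:fibres}

In this section, we show that $N/\M$ has no nonzero fibre away from $b=s_5=0$.

\begin{proposition}\label{prop:fibre}
Let $\chi$ be a character of $R$ with $(\chi(b),\chi(s_5))\neq(0,0)$. Let $\xi$ be a linear form on $N$ such that $\xi(sf)=\chi(s)\xi(f)$ for all $s\in R$ and $f\in N$. If $\xi(\M)=0$, then $\xi=0$.
\end{proposition}

Let $\mathcal F=\A/\ker(\chi)\A$, which we may assume nonzero. If $\chi(b)=0$, the formulas for $s_5,s_7,s_9$ show that $\delta\epsilon$ is a nonzero scalar in $\mathcal F$, and that $a$ and $\delta^2$ are scalars. Hence so is $\epsilon^2$. The fibre of $N$ is then spanned by $\epsilon=-c_{35}/3$, so $\xi=0$.

From now on $\chi(b)\neq0$. In $\mathcal F$ and in numerical formulas, $b,r,\mu,\rho$ denote their values under $\chi$.

\subsection{Equations of the fibre}
The algebra $\mathcal F$ is generated by $w$, since $s_9$ expresses $\epsilon^2$ in terms of $w$. By (\ref{tanh}), the series $O/E$ has scalar coefficients in $\mathcal F$. It is therefore a quotient $O_0/E_0$ of coprime monic polynomials in $\C[T]$, and
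$$O=O_0K,\qquad E=E_0K,\qquad\text{with }K\in\mathcal F[T]\text{ monic}.$$
If $\deg O_0\geq1$, the vanishing of $O$ at a root of $O_0$ is a cubic equation for $w$. If $O_0=1$, then (\ref{chart}) gives
\begin{equation}\label{quartic}
E=(T+5r)O,\qquad\rho=0,\qquad(108w-14r)o_3=0.
\end{equation}
In both cases $\dim\mathcal F\leq4$.

\subsection{Moments of $\xi$}
Multiplication by $\delta$ identifies $N[1/b]$ with the ideal $(w,\mu)$ of $\A[1/b]$. We view $\xi$ as a form on this ideal. The forms
$$L_0(P)=\xi(\mu P),\qquad L_1(P)=\xi(wP)$$
are defined on $\mathcal F$ and determine $\xi$. They satisfy $L_0(wP)=\mu L_1(P)$. Put $c=L_0(1)$. The first three elements of (\ref{low}) give
$$L_1(1)=0,\qquad L_1(w)=5c,\qquad\xi(\iota)=0.$$
It follows that
$$\xi(\delta^2)=216c,\qquad L_1(\delta^2)=108rc,\qquad L_1(w^2)=\tfrac{32}9rc.$$
Let $Y=L_1(w\delta^2)=81L_1(w^3)-(128r^2+945\mu)c$. Then
\begin{align*}
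\xi(a^3w)&=\tfrac13Y+(\tfrac{551}3r^2+315\mu)c,&\xi(a\delta^2w)&=3Y+108r^2c,\\
\xi(a^2\delta^2)&=9Y+864r^2c,&\xi(\delta^4)&=81Y-(3888r^2+40824\mu)c.
\end{align*}
By the last element of (\ref{low}), the combination of these four numbers with coefficients $2430,-\frac{845}6,-\frac{4111}{12},\frac{325}{16}$ vanishes. This gives
$$Y=(54r^2-1350\eta)c,\qquad\text{where}\quad\eta=(r^2+108\mu)/2401.$$

If $c=0$, then $L_1$ kills $1,w,w^2,w^3$, which span $\mathcal F$, and $\xi=0$. We therefore assume that $c=1$ and derive a contradiction. We have
\begin{equation}\label{LO}
L_0(O)=T^3+rT^2+864\mu T+\tfrac43b^2,\qquad L_1(O)=90\big(T^2+\tfrac{24}5rT+40\eta\big).
\end{equation}
Both polynomials are divisible by $O_0$, so $\deg O_0\leq2$.

\subsection{The case $\deg O_0=2$}
Here $O_0=T^2+\frac{24}5rT+40\eta$ and $K=T+18w-\frac{19}5r$. The coefficient of $T$ in $O=O_0K$ gives
$$4\delta^2=40\eta+\tfrac{24}5r\big(18w-\tfrac{19}5r\big).$$
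Multiply by $w$ and apply $L_1$. We get $216r^2-5400\eta=200\eta+216r^2$, so $\eta=0$. Then $o_3=0$, contradicting $L_0(o_3)=\frac43b^2$.

\subsection{The case $\deg O_0=1$}
Write $O_0=T+\tau$. Then $E_0=(T+5r)(T+\tau)+\rho$, and the constant term of $K$ is $K_0=o_2-\tau(o_1-\tau)$. We have $o_3=\tau K_0$ and $d_8=(5r\tau+\rho)K_0$. By (\ref{LO}), $\tau\neq0$ and
\begin{equation}\label{eta}
200\eta=\tau(24r-5\tau).
\end{equation}
The formula for $d_8$ in (\ref{chart}) becomes
$$(108w-14r)K_0+\rho(o_1-\tau)=0.$$
The moments of $K_0$ are
\begin{gather*}
L_0(K_0)=864\mu+\tau(\tau-r),\qquad L_1(K_0)=432r-90\tau,\\
L_1(wK_0)=216r^2-717r\tau+140\tau^2.
\end{gather*}
Write $r=5r'$. Applying $L_1$ and $L_0$ to the equation gives
\begin{gather*}
\rho=-4800r'^2+4232r'\tau-168\tau^2,\\
108\mu(1600r'-90\tau)=(\tau-5r')(70r'\tau+\rho).
\end{gather*}
Eliminate $\mu$ and $\rho$ using $189\mu=\rho-100r'^2$. Equation (\ref{eta}) and the last equation become
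\begin{gather*}
777000r'^2-273752r'\tau+10073\tau^2=0,\\
4(-4900r'^2+4232r'\tau-168\tau^2)(1600r'-90\tau)=7(\tau-5r')(-4800r'^2+4302r'\tau-168\tau^2).
\end{gather*}
Modulo 3, these two binary forms are nonzero multiples of $\tau(\tau-r')$ and $r'^2(2\tau-r')$, which are coprime. So their resultant is nonzero. Hence $\tau=0$, a contradiction.

\subsection{The case $O_0=1$}
Since $\rho=0$, we have $108\mu=-16r^2/7$ and $\eta=-9r^2/7^5$. Applying $L_0$ to the last equation of (\ref{quartic}) gives $108\mu\cdot3600\eta=\frac{56}3rb^2$. Therefore
$$r=0\qquad\text{or}\qquad7^7b^2=194400\,r^3.$$

Suppose that $r=0$, so that $\mu=0$. By (\ref{quartic}), $162w^4=b^2w$ and $d_6=o_3$. The second equation reads $27\epsilon^2=\frac{49}3b^2-1296w^3$. Hence $81w\epsilon^2=25b^2w$ and $L_0(\epsilon^2)=\frac{49}{81}b^2$. Now apply $\xi$ to the identity
$$25b^2w^2=(81w^2-36rw-189\mu)\epsilon^2$$
of $\A[1/b]$. We get $125b^2=125b^2-189L_0(\epsilon^2)$, so $b=0$, a contradiction.

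In the remaining case we use the poles of $F$. As $\M$ is graded, we may rescale so that $r=1$. Then $b$ is real and nonzero. Write
$$t^3+5t+6b=(t+x_1)(t+x_2)(t+x_3).$$
One $x_i$ is real, and the other two are conjugate and neither real nor purely imaginary. So no ratio $x_i/x_j$ with $i\neq j$ is real. By (\ref{tanh}), $\chi(s_j)=(x_1^j+x_2^j+x_3^j)/(6j)$.

For $\{i,j,k\}=\{1,2,3\}$, let $X^{(i)}$ be the matrix with $(A,B,A',B')=(-x_j,0,0,-x_k)$. Exchanging $j$ and $k$ does not change the values of elements of $N$ at $X^{(i)}$. Let $X^{(0)}$ be the matrix with $u_i=2x_i/3$ and $v_i=x_i/3$. The entries of each of these four matrices are $x_1,x_2,x_3$ and three pairs of opposite numbers. So they define points of $\mathrm{Spec}\,\mathcal F$. These points are distinct, because the values of $6a$ are $15+x_i^2$ and $25/3$. Hence $\mathcal F\simeq\C^4$. Since $\mu\neq0$, we can write
$$\xi(f)=\sum_{i=0}^3\alpha_i\,(AB'Sf)(X^{(i)}),$$
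the factor $AB'S$ being nonzero at the four points.

The equations $\xi(c_{3j})=0$ say that $\sum_i\alpha_ik_j(X^{(i)})=C\chi(s_j)$ for a constant $C$. By (\ref{gen}), we obtain an identity of meromorphic functions of $t$:
$$\sum_i\alpha_i\big(\Omega(t)F(tX^{(i)})-F(-tX^{(i)})\big)=Ct^{-2}(\Omega(t)-1),\qquad\Omega(t)=\prod_{i=1}^3\frac{\Gamma(1-tx_i)}{\Gamma(1+tx_i)}.$$

Consider $t=1/x_j$. There $\Omega$ has a simple pole, and the $F(-tX^{(i)})$ have at most simple poles. No diagonal entry of $tX^{(0)}$ or $tX^{(j)}$ is a negative integer, so $F(tX^{(0)})$ and $F(tX^{(j)})$ are regular. For the other two points, choose the representative with $A=-x_j$. When $B=A'=0$, the residue of $F$ at $A=-1$ comes from $F_1$ alone and equals $1/B'$. Therefore
$$F(tX^{(i)})\sim-\frac{x_j}{x_k(1-tx_j)}.$$
The double pole must cancel, so $\alpha_ix_i+\alpha_kx_k=0$. This holds for all three pairs $\{i,k\}$, hence $\alpha_1=\alpha_2=\alpha_3=0$.

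Thus $\xi$ is a multiple of evaluation at $X^{(0)}$. It kills $c_{35}$ and $c_{37}$, which generate $N[1/b]$ over $\A[1/b]$. So $\xi=0$, a contradiction. This proves Proposition \ref{prop:fibre}.\qed

\section{Computation of $\gr^1_{lcs}(\grt)$ and of its Hilbert series}\label{sec:final}

In this section, we combine the preceding results and derive their consequences for the depth filtration.

\subsection{The part of order at least 4}

\begin{proposition}\label{prop:N4}
For all sufficiently large $n$, one has $N^4[n]\subset\M$.
\end{proposition}

\begin{proof}
Let $\mathcal Q=N^4/(N^4\cap\M)$. By Corollary \ref{cor:lead}, the cokernel of $\M\cap N^4\to\gr^4N$ is finite-dimensional. We have $N^{m+1}=bN^m+s_5N^m$, and the filtration is finite in each weight. So $\mathcal Q$ is finitely generated over $\C[b,s_5]$.

Suppose that $\mathcal Q$ is infinite-dimensional. It then has a nonzero fibre at a point $(b,s_5)\neq(0,0)$. This fibre is a finite-dimensional $R$-module, so it carries a nonzero linear form $\xi$ on which $R$ acts by a character $\chi$. Choose $s\in\{b,s_5\}$ with $\chi(s)\neq0$. The form $f\mapsto\xi(s^4f)$ on $N$ is nonzero and kills $\M$. This contradicts Proposition \ref{prop:fibre}.
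\end{proof}

\subsection{Summary of the results}
Recall that $\gr^1_{lcs}(\grt)$ is identified with $\M\subset N$ by Proposition \ref{prop:embed}. The subspace $N^\flat$ is defined in Subsection \ref{sub:ell}, and $p_n$ is defined by (\ref{series}).

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item The bracket induces an isomorphism
$$\Lambda^2(\Sigma)\simeq\gr^1_{lcs}(\grt)/\Sigma\cdot\gr^1_{lcs}(\grt).$$
\item For every $n$,
$$\gr^1_{lcs}(\grt)[n]\subset\Big(\bigoplus_{i<j,\ i+j=n}\C c_{ij}\Big)\oplus N^\flat[n].$$
The right side has dimension $p_n-1$ for $n\geq15$.
\item There is an integer $n_0$ such that this inclusion is an equality for all $n\geq n_0$.
\end{enumerate}
In particular, the Hilbert series of $\gr^1_{lcs}(\grt)$ is rational, and differs from $\sum_np_nt^n-1/(1-t)$ by a polynomial.
\end{theorem}

\begin{proof}
Statement (1) follows from Proposition \ref{prop:two}, since $\Sigma\cdot\M\subset N^2$. The inclusion in (2) is (\ref{upper}).

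The Hilbert series of $N$ is the first term of (\ref{series}). The monomials of order at most 1 span
$$\delta\,\C[a,\delta^2]\oplus b\delta\,\C[a,\delta^2]\oplus\epsilon\,\C[a,\delta^2]\oplus\epsilon^3\C[a,\epsilon^2].$$
The third summand has the same Hilbert series as $\Lambda^2(\Sigma)$. The other three give the terms subtracted in (\ref{series}). So $p_n=\dim\Lambda^2(\Sigma)[n]+\dim N^2[n]$, which proves (2).

For large $n$, $\M$ contains $N^4[n]$ by Proposition \ref{prop:N4}. By Corollary \ref{cor:lead}, $\M\cap N^\flat[n]$ surjects onto $N^\flat[n]/N^4[n]$. This proves (3).
\end{proof}

\begin{remark}\rm
The space $\gr^1_{lcs}(\grt)$ is a quotient of the abelianization of the derived algebra of $\grt$. This abelianization has Hilbert series
$$1-\Big(1-\frac{t^3}{1-t^2}\Big)\prod_{j\text{ odd}\geq3}(1-t^j)^{-1}.$$
Its dimension in weight $25$ is $28$, whereas $p_{25}-1=30$. So $n_0\geq26$. We have not computed an upper bound for $n_0$.
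\end{remark}

\subsection{The depth filtration}
As in \cite{AE}, we filter $\gr^1_{lcs}(\grt)$ by the degree of $ABA'B'\varphi$ in $B,B'$. The depth of $f\in N$ is then $2$ plus its order of vanishing along $Z_1$. So the filtration is induced by giving $a^ib^j\delta^k\epsilon^l$ depth $j+k+2$. Depth 2 is treated in \cite{AE}. Let $p_{n,d}$ be the number of monomials of $N^2[n]$ of depth $d$.

\begin{corollary}
Let $n\geq n_0$ and $d\geq3$, and set
$$\Delta_{n,d}=\dim\gr^d_{dpth}\gr^1_{lcs}(\grt)[n]-p_{n,d}.$$
If $n$ is odd, then $\Delta_{n,d}=-1$ for $d=2\lfloor(n-5)/4\rfloor+1$, and $\Delta_{n,d}=0$ for all other $d$. If $n$ is even, then $-1\leq\Delta_{n,d}\leq2$.
\end{corollary}

\begin{proof}
For $n$ odd, $\M[n]$ is the kernel of $\ell_2$ in $N^2[n]$. Its associated graded loses one dimension, in the largest depth on which $\ell_2$ is nonzero. The largest depth of a monomial of order 2 and weight $n$ is $2\lfloor(n-5)/4\rfloor+1$. It is attained by $b^2\delta^k$ or $ab^2\delta^k$, on which $\ell_2$ is nonzero by the argument for (\ref{nonzero}).

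For $n$ even, $\M[n]$ lies between a hyperplane of $N^2[n]$ and $N^1[n]$. There are at most two monomials of order 1 with given weight and given depth $d\geq3$.
\end{proof}

\begin{thebibliography}{BD}

\bibitem[AE]{AE} N. Arbesfeld and B. Enriquez, \emph{On a lower central series filtration of the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$}, Mosc. Math. J. 15 (2015), 205--256; arXiv:1406.0675.

\bibitem[Ba]{Ba} W. N. Bailey, \emph{Generalized hypergeometric series}, Cambridge University Press, 1935.

\bibitem[Br]{Br} F. Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of Math. (2) 175 (2012), 949--976.

\bibitem[BD]{BD} F. Brown and C. Dupont, \emph{Lauricella hypergeometric functions, unipotent fundamental groups of the punctured Riemann sphere, and their motivic coactions}, arXiv:1907.06603.

\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. 2 (1991), 829--860.

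\bibitem[En]{En} B. Enriquez, \emph{On the Drinfeld generators of $\mathfrak{grt}_1(k)$ and $\Gamma$-functions for associators}, Math. Res. Lett. 13 (2006), 231--243.

\bibitem[F]{F} H. Furusho, \emph{The $\ell$-adic hypergeometric function and associators}, arXiv:2107.04733.

\bibitem[G]{G} A. Goncharov, \emph{Multiple polylogarithms, cyclotomy and modular complexes}, Math. Res. Lett. 5 (1998), 497--516.

\bibitem[HS]{HS} M. Hirose and N. Sato, \emph{Iterated beta integrals}, arXiv:2603.25717.

\bibitem[Ih]{Ih} Y. Ihara, \emph{Some arithmetic aspects of Galois actions in the pro-$p$ fundamental group of $\mathbb P^1-\{0,1,\infty\}$}, Proc. Sympos. Pure Math. 70 (2002), 247--273.

\bibitem[Li]{Li} Z. Li, \emph{Another proof of Zagier's evaluation formula of the multiple zeta values $\zeta(2,\ldots,2,3,2,\ldots,2)$}, arXiv:1204.2060.

\bibitem[OA]{OA} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint (2026), github.com/openai/math.

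\bibitem[T]{T} T. Terasoma, \emph{Brown--Zagier relation for associators}, arXiv:1301.7474.

\bibitem[W1]{W1} T. Willwacher, \emph{On free generators in the Grothendieck--Teichm\"uller Lie algebra}, arXiv:2607.18793.

\bibitem[W2]{W2} T. Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.

\bibitem[Z]{Z} D. Zagier, \emph{Evaluation of the multiple zeta values $\zeta(2,\ldots,2,3,2,\ldots,2)$}, Ann. of Math. (2) 175 (2012), 977--1000.

\end{thebibliography}
\end{document}
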